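\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=.9in]{geometry}
\usepackage{booktabs}
\usepackage{enumerate}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Rat}{\mathcal{R}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title{All Moment Conditions in Dynamic Ordered Logit Models\\ with Fixed Effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

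\begin{document}
\maketitle

\begin{abstract}
\noindent In short panels with ordered outcomes, state dependence can be separated from individual heterogeneity through moment conditions that hold for every value of the fixed effect. Honor\'e, Muris and Weidner constructed such conditions for the dynamic ordered logit model. They conjectured that, with $Q$ categories and $T$ periods, there are generically exactly $Q^T-(T-1)Q^2+(T-2)Q$ linearly independent conditions, and that their construction delivers all of them. This paper proves the conjecture. It also determines the space of moment conditions at every parameter and covariate value, under arbitrary dependence on past outcomes, and so identifies exactly when additional conditions appear. As consequences, the known conditions carry all the semiparametric information in the generic case, the testable implications of the model take an explicit form, and the distribution and quantile effects of the lagged outcome are point identified once the common parameters are. For other counterfactual distribution functions, the largest possible width of the identified interval is obtained in closed form.
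\end{abstract}

\section{Introduction}

Many outcomes in household and firm panels are recorded on an ordered scale. Self-assessed health, life satisfaction, and credit ratings are familiar cases. Such outcomes are persistent, and the source of the persistence matters for policy. If poor health today causes poor health tomorrow, a temporary intervention has lasting effects. If persistence only reflects permanent differences between individuals, it does not. Dynamic ordered response models with individual effects are a standard way of distinguishing the two explanations; see, e.g., \citet{cjr}.

When the panel is short and the individual effects are unrestricted, the main tool is a set of restrictions from which those effects have been removed. In the static ordered logit model, these come from dichotomising the outcome \citep{dvs,bsw,muris}. Dynamics make the problem harder. The conditional likelihood methods of \citet{hk} for binary outcomes and of \citet{mrv} for ordered outcomes match covariates across periods, and the latter also restricts the form of state dependence. Functional differencing \citep{bonhomme} instead searches for functions of the outcome path that have mean zero for every value of the fixed effect.

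\citet{hmw} carries out this search for the dynamic ordered logit model with unrestricted lag coefficients, and obtains explicit moment functions when $T\geq3$ periods follow the initial observation. Whether these are all the moment functions is left as a conjecture. Numerical calculations for small numbers of categories $Q$ and periods $T$ suggest that they are, and that the number of linearly independent conditions is generically
\begin{equation}\label{eqn:conj}
Q^T-(T-1)Q^2+(T-2)Q .
\end{equation}
The question has statistical content. An estimator built on an incomplete list of conditions can be inefficient, and a specification test built on it can miss violations of the model.

The closest earlier results concern unordered choice, and binary choice in particular. \citet{kitazawa} and \citet{hw} derive moment conditions for the dynamic binary logit model. \citet{kruiniger} and \citet{dgk} confirm the count $2^T-2T$ for one lag, which is \eqref{eqn:conj} with $Q=2$. The latter paper writes the likelihood as a polynomial in the exponentiated fixed effect over a common denominator, and links identification to a truncated moment problem. \citet{dano} uses partial fractions and unbiased estimators of transition probabilities to treat any number of lags, as well as vector and multinomial extensions. The rational-function viewpoint used below is taken from these papers. Their results do not cover ordered outcomes with $Q\geq3$, where the probability of a middle category is a difference of two logistic functions.

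This paper proves the conjecture for all $Q$ and $T$, and goes beyond it in two directions. First, the count is obtained at \emph{every} parameter and covariate value. The exceptional values are of practical interest: when $Q\geq3$, they include the model without time-varying covariates. Second, the cut-offs may depend arbitrarily on the history of outcomes, which covers any number of lags and threshold-specific slopes. The characterisation then yields the semiparametric information bound, the sharp testable implications of the model, and identification results for counterfactual distribution functions (DFs).

The argument works with the DF of the outcome, one threshold at a time. Each cut-off contributes a pole to the likelihood, viewed as a function of the exponentiated fixed effect. Counting poles gives a lower bound on the number of moment conditions. The substance lies in showing that no further conditions exist, and this follows from the ordering itself. Adjacent categories share a cut-off, and one shared pole is exactly enough for the function spaces attached to the two categories to fit together without a gap.

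Section~\ref{Sect:Model} sets out the model and counts its moment conditions, and Section~\ref{Sect:Basis} constructs bases. Section~\ref{Sect:Info} treats efficiency and testable implications. Section~\ref{Sect:Appl} applies the results to distribution and quantile effects, and Section~\ref{Sect:Concl} closes. All proofs are in the supplementary material at the end.

\section{The Model}\label{Sect:Model}

This section describes a general ordered logit model with history-dependent cut-offs, states the main theorem, and works through its leading special cases.

\subsection{Setup}

Fix $Q\geq2$ and $T\geq1$, and write $[Q]:=\{1,\ldots,Q\}$. A unit has outcomes $Y=(Y_1,\ldots,Y_T)\in[Q]^T$, with histories $Y^t:=(Y_1,\ldots,Y_t)$. The vector $Z$ collects the strictly exogenous covariates $X=(X_1,\ldots,X_T)$ and the initial conditions. The fixed effect is $A\in\R$, and its distribution given $Z$ is unrestricted. Let $\Lambda(x):=e^x/(1+e^x)$.

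\begin{assumption}[Dynamic Ordered Logit]\label{ass:model}
For every $t\in[T]$, history $h\in[Q]^{t-1}$, and $q\in[Q-1]$,
\[
\Prob\big(Y_t\leq q\mid Y^{t-1}=h,\ Z=z,\ A=a\big)=\Lambda\big(\kappa_t(q,h)-a\big),
\]
where the real cut-offs $\kappa_t(1,h)<\cdots<\kappa_t(Q-1,h)$ are known functions of $z$ and a parameter $\theta$.
\end{assumption}

\noindent Unless stated otherwise, $(z,\theta)$ is fixed and suppressed. With $\kappa_t(0,h):=-\infty$ and $\kappa_t(Q,h):=\infty$, the probability of the path $y$ is
\[
p(y\mid a)=\prod_{t=1}^T\Big[\Lambda\big(\kappa_t(y_t,y^{t-1})-a\big)-\Lambda\big(\kappa_t(y_t-1,y^{t-1})-a\big)\Big].
\]
Expectation under $p(\cdot\mid a)$ is denoted by $\E_a$.

The model of \citet{hmw} is called the \emph{first-order model} here. In it, the cut-off depends on the history only through the last outcome $r=y_{t-1}$, and equals
\begin{equation}\label{eqn:first}
\kappa_{trq}:=\lambda_q-x_t'\beta-\gamma_r,\qquad \lambda_1<\cdots<\lambda_{Q-1}.
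\end{equation}
The initial outcome $y_0$ is part of $z$, so the cut-offs that occur are indexed by
\[
\I:=\big\{(1,y_0,q):q\in[Q-1]\big\}\ \cup\ \big\{(t,r,q):2\leq t\leq T,\ r\in[Q],\ q\in[Q-1]\big\}.
\]
The first-order model is \emph{regular} at $(z,\theta)$ if the numbers $\kappa_{trq}$, $(t,r,q)\in\I$, are distinct. This is the generic case. If $x_1,\ldots,x_T$ are distinct, regularity fails only for $\theta=(\beta,\gamma,\lambda)$ in finitely many hyperplanes. If $\beta\neq0$ and the numbers $\lambda_q-\gamma_r$ are distinct, it fails only for $x$ in finitely many hyperplanes.

\subsection{Objects of interest}

The space of \emph{moment functions} and its dimension are
\[
\M:=\big\{m:[Q]^T\to\R\ :\ \E_a[m(Y)]=0\text{ for all }a\in\R\big\},\qquad \ell:=\dim\M .
\]
Each $m\in\M$ satisfies $\E[m(Y)\mid Z=z]=0$, whatever the distribution of $A$. The companion space
\[
\V:=\big\{a\mapsto\E_a[f(Y)]\ :\ f:[Q]^T\to\R\big\}
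\]
consists of the functions of the fixed effect that can be estimated without bias from one unit. The two spaces are the kernel and the range of the same linear map, so
\begin{equation}\label{eqn:rank}
\ell=Q^T-\dim\V .
\end{equation}

\subsection{The number of moment conditions}

The answer depends only on how often a single path can meet the same cut-off value.

\begin{definition}[Multiplicity]\label{def:mult}
A path $y$ \emph{touches} $\kappa\in\R$ at date $t$ if $\kappa$ is one of the two cut-offs that bound the category $y_t$, that is, if $\kappa\in\{\kappa_t(y_t-1,y^{t-1}),\ \kappa_t(y_t,y^{t-1})\}$. Define
\[
n(\kappa):=\max_{y\in[Q]^T}\#\{t\in[T]:y\text{ touches }\kappa\text{ at date }t\},\qquad d:=\sum_{\kappa\in\R}n(\kappa).
\]
\end{definition}

\noindent Thus $n(\kappa)\geq1$ exactly when $\kappa$ is a cut-off at some date and history, and the sum is finite.

\begin{theorem}[Exact Count]\label{Thm:Count}
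Under Assumption~\ref{ass:model}, at every $(z,\theta)$, the constant function and the functions
\[
a\mapsto\Lambda(\kappa-a)^j,\qquad \kappa\in\R,\quad 1\leq j\leq n(\kappa),
\]
form a basis of $\V$. Consequently, $\ell=Q^T-1-d$.
\end{theorem}

In the first-order model, the multiplicities can be read off from ties among the cut-offs. Say that two distinct triples $(t,r,q)$ and $(t',r',q')$ in $\I$, with $t\leq t'$, \emph{conflict} if
\[
t'=t,\qquad\text{or}\qquad t'=t+1\ \text{ and }\ r'\notin\{q,q+1\}.
\]

\begin{corollary}[The Conjectured Count]\label{Cor:HMW}
In the first-order model,
\[
\ell=Q^T-(T-1)Q^2+(T-2)Q+\ell_0,
\]
where $\ell_0$ is the least number of triples that must be deleted from $\I$ so that no two conflicting triples have the same cut-off. In particular, \eqref{eqn:conj} is always a lower bound on $\ell$. It is exact if and only if conflicting triples always have different cut-offs, and hence at every regular $(z,\theta)$.
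\end{corollary}

\subsection{Examples}

The first two examples recover familiar counts and extend them to several lags. The third shows that ties matter once there are more than two categories.

\begin{example}[No state dependence]
Suppose the cut-offs do not depend on the history. A path can then touch $\kappa$ at every date at which $\kappa$ is a cut-off. Hence $d=T(Q-1)$ and $\ell=Q^T-T(Q-1)-1$, with or without ties.
\end{example}

\begin{example}[Several lags]
Let the cut-offs depend on the last $L\leq T$ outcomes, with $L$ initial outcomes included in $z$. There are $Q^{\min\{t-1,L\}}$ possible lag vectors at date $t$. If different combinations of date, lag vector, and threshold give different cut-offs, every cut-off has multiplicity one, and
\[
\ell=Q^T-Q^L\big(1+(T-L)(Q-1)\big).
\]
By Bernoulli's inequality, moment conditions exist if and only if $T\geq L+2$. For $Q=2$, this is the count $2^T-(T+1-L)2^L$ of \citet{hw} and \citet{dano}.
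\end{example}

\begin{example}[A constant covariate index]\label{Ex:Const}
In the first-order model, let $x_t'\beta$ be constant in $t$, and let the numbers $\lambda_q-\gamma_r$ be distinct. The cut-off with indices $(r,q)$ occurs at dates $2,\ldots,T$, and also at date $1$ if $r=y_0$. If $r\in\{q,q+1\}$, one path can touch it at all these dates. Otherwise, a path can touch it at alternate dates but never at consecutive ones. Put $b=1$ if $y_0\in\{1,Q\}$ and $b=2$ otherwise. Summing the multiplicities gives
\[
d=2(Q-1)(T-1)+b+(Q-1)(Q-2)\lfloor T/2\rfloor+(Q-1-b)\ind{T\text{ is odd}}.
\]
For $Q=2$, the count is still \eqref{eqn:conj}. For $Q\geq3$ and $T\geq3$, it is strictly larger. Conditions can even exist at $T=2$. With $Q=3$ and $y_0=1$, the space $\M$ is then spanned by
\[
\ind{y_1=2}-\big(e^{\lambda_2-\lambda_1}-1\big)\ind{y_1=1,\ y_2=3}.
\]
\end{example}

\begin{table}[!htbp]
\caption{Number of linearly independent moment conditions with $Q=3$}
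\centering
\begin{tabular}{@{}lcccc@{}}
\toprule
& $T=2$ & $T=3$ & $T=4$ & $T=5$\\ \midrule
No state dependence & 4 & 20 & 72 & 232\\
One lag, constant index, $y_0=1$ & 1 & 14 & 63 & 220\\
One lag, regular & 0 & 12 & 60 & 216\\
Two lags, distinct cut-offs & 0 & 0 & 36 & 180\\
\bottomrule
\end{tabular}
\end{table}

\section{Bases of Moment Conditions}\label{Sect:Basis}

This section turns the count into a list. It first shows that the known moment functions are complete in the regular first-order model, and then gives a construction that applies in every case.

\subsection{The first-order model}

Fix $(s,r,q)\in\I$ with $s\geq2$. For a path $y$, put
\[
c:=\exp(\kappa_{srq}),\qquad b_-:=\exp(\kappa_{s-1,\,y_{s-2},\,r-1}),\qquad b_+:=\exp(\kappa_{s-1,\,y_{s-2},\,r}),
\]
with $b_-=0$ if $r=1$ and $1/b_+=0$ if $r=Q$. Define
\begin{equation}\label{eqn:chi}
\chi_{srq}(y):=\ind{y_{s-1}<r}+\ind{y_{s-1}=r}\,\frac{1-b_-/c}{1-b_-/b_+}\Big(\ind{y_s\leq q}+\frac{c}{b_+}\ind{y_s>q}\Big).
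\end{equation}

\begin{lemma}\label{Lem:chi}
In the first-order model, $\E_a[\chi_{srq}(Y)\mid Y^{s-2}]=\Lambda(\kappa_{srq}-a)$ for every $a\in\R$.
\end{lemma}

\noindent The function $\chi_{srq}$ estimates a unit's own transition DF out of state $r$ without bias, even though the unit need not visit that state. It is an ordered counterpart of the transition functions of \citet{dano}.

Now take $1\leq t\leq s-2$, $h\in[Q]^{t-1}$, and $k\in[Q-1]$, and set
\begin{equation}\label{eqn:m}
m^{thk}_{srq}(y):=\ind{y^{t-1}=h}\Big[e^{\kappa_{srq}-\kappa_t(k,h)}\,\ind{y_t\leq k}\big(1-\chi_{srq}(y)\big)-\ind{y_t>k}\,\chi_{srq}(y)\Big].
\end{equation}
Up to notation and scale, the expression in square brackets is the moment function of \citet{hmw} for the periods $(t,s-1,s)$. Its validity is their result. The next theorem establishes completeness.

\begin{theorem}[Completeness]\label{Thm:Basis}
Let $T\geq3$. If the first-order model is regular at $(z,\theta)$, the functions \eqref{eqn:m} form a basis of $\M$.
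\end{theorem}

\noindent Corollary~\ref{Cor:HMW} and Theorem~\ref{Thm:Basis} together prove the conjecture. They also show that none of the functions \eqref{eqn:m} is redundant.

\subsection{Ties and general dynamics}

With ties or longer memory, the form of the moment functions changes. It remains true that all of them can be generated by splitting a single period's outcome at a single threshold.

\begin{proposition}\label{Prop:General}
Under Assumption~\ref{ass:model}, at every $(z,\theta)$, the space $\M$ has a basis of functions $f^--f^+$ of the following kind. For some $t\in[T]$, $h\in[Q]^{t-1}$, and $k\in[Q-1]$, the function $f^-$ is supported on $\{y^{t-1}=h,\ y_t\leq k\}$, the function $f^+$ is supported on $\{y^{t-1}=h,\ y_t=k+1\}$, and $\E_a[f^-(Y)]=\E_a[f^+(Y)]$ for all $a$.
\end{proposition}

\noindent The proof lists the common conditional means explicitly, as rational functions of $e^a$. Finding $f^-$ and $f^+$ then amounts to matching polynomial coefficients.

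\section{Efficiency and Testable Implications}\label{Sect:Info}

A complete list of moment conditions determines both the information about $\theta$ and the restrictions that the model places on the data.

\subsection{The information bound}

Consider the first-order model with $T\geq3$ and the normalisation $\gamma_1=\lambda_1=0$. Let $\theta$ collect the remaining parameters, with true value $\theta_0$.

\begin{assumption}[Sampling]\label{ass:sampling}
Units are independent and identically distributed, and $\E\|X\|^2<\infty$. For almost every $z$, the model is regular at $(z,\theta_0)$, and the support of $A$ given $Z=z$ contains at least $(T-1)Q^2-(T-2)Q$ points.
\end{assumption}

\noindent The support condition holds whenever $A$ is continuously distributed given $Z$.

Let $S(Y,Z)$ be the score for $\theta$ when the law of $(A,Z)$ is held fixed. The nuisance tangent space $\mathcal T$ is the $L^2$ closure of the scores $\E[b(A,Z)\mid Y,Z]$, where $b$ is bounded with mean zero. The efficient information $J$ is the variance of the residual from projecting $S$ on $\mathcal T$. Stack the functions \eqref{eqn:m} in a vector $m(Y,Z,\theta)$, and define, at $\theta_0$,
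\[
G(Z):=\E[\partial m/\partial\theta'\mid Z],\qquad \Omega(Z):=\E[mm'\mid Z].
\]

\begin{theorem}[Efficient Information]\label{Thm:Info}
Under Assumption~\ref{ass:sampling}, $\Omega(Z)$ is almost surely positive definite, the efficient score is $-G(Z)'\Omega(Z)^{-1}m(Y,Z,\theta_0)$, and
\[
J=\E\big[G(Z)'\Omega(Z)^{-1}G(Z)\big].
\]
\end{theorem}

\noindent The right-hand side is the information that \citet{chamberlain} associates with the conditional restriction $\E[m\mid Z]=0$. The full likelihood therefore carries no first-order information beyond the functions \eqref{eqn:m}. The projection argument is standard in functional differencing \citep{bonhomme}; Theorem~\ref{Thm:Basis} supplies the completeness that it requires.

\subsection{Sharp restrictions}

Return to the general model, and put
\[
\xi:=\Lambda(a),\qquad \Delta(\xi):=\prod_\kappa\big(\xi+e^\kappa(1-\xi)\big)^{n(\kappa)} .
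\]
The polynomial $\Delta$ is positive on $[0,1]$. Theorem~\ref{Thm:Count} is equivalent to
\begin{equation}\label{eqn:poly}
\V=\big\{P(\xi)/\Delta(\xi):P\text{ is a real polynomial of degree at most }d\big\}.
\end{equation}
One can therefore choose $f_0,\ldots,f_d$ with $\E_a[f_j(Y)]=\xi^j/\Delta(\xi)$. For a probability vector $\rho$ on $[Q]^T$, let $\mu_j:=\sum_yf_j(y)\rho(y)$. Extend $p(y\mid a)$ to $a=\pm\infty$ by continuity. Allowing these two values replaces the set of outcome distributions generated by the model with its closure.

\begin{corollary}[Sharp Restrictions]\label{Cor:Sharp}
Under Assumption~\ref{ass:model}, there is a probability measure $\pi$ on $[-\infty,\infty]$ with $\rho=\int p(\cdot\mid a)\,\pi(da)$ if and only if
\begin{enumerate}[(a)]
\item $\sum_ym(y)\rho(y)=0$ for every $m\in\M$; and
\item the following two matrices are positive semidefinite:
\begin{align*}
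&(\mu_{i+j})_{i,j=0}^{K}\quad\text{and}\quad(\mu_{i+j+1}-\mu_{i+j+2})_{i,j=0}^{K-1}&&\text{if }d=2K,\\
&(\mu_{i+j+1})_{i,j=0}^{K}\quad\text{and}\quad(\mu_{i+j}-\mu_{i+j+1})_{i,j=0}^{K}&&\text{if }d=2K+1 .
\end{align*}
\end{enumerate}
\end{corollary}

\noindent This extends the characterisation in \citet{dgk} to ordered outcomes with arbitrary dynamics.

\section{Application to Distribution and Quantile Effects}\label{Sect:Appl}

This section takes $\theta$ as known or identified; \citet{hmw} gives sufficient conditions for identification in the first-order model. For $\kappa\in\R$, consider
\[
\F(\kappa):=\E[\Lambda(\kappa-A)\mid Z=z].
\]
This is the share of units with $Z=z$ that would fall below a threshold if its cut-off were set to $\kappa$. Interventions on lagged outcomes and on covariates both lead to quantities of this form. Let $W(\kappa)$ be the supremum of the difference in $\F(\kappa)$ between two distributions of $A$ on $\R$ that generate the same distribution of $Y$. It is the worst-case width of the identified interval.

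\begin{theorem}[Counterfactual Distribution Functions]\label{Thm:Width}
Under Assumption~\ref{ass:model}, for every $\kappa\in\R$,
\[
W(\kappa)=\prod_{\kappa':\,n(\kappa')\geq1}\Big|\tanh\Big(\frac{\kappa-\kappa'}{4}\Big)\Big|^{n(\kappa')}.
\]
In particular, $\F(\kappa)$ is point identified for every distribution of $A$ if and only if $\kappa$ is a cut-off of the model at some date and history.
\end{theorem}

\begin{example}[Effects of past health]
Let $Y_t$ be self-assessed health in the first-order model, and let $t\geq2$. If everyone's health at date $t-1$ were set to $r$, the DF of health at date $t$ would be
\[
\F_{tr}(q):=\E[\Lambda(\lambda_q-X_t'\beta-\gamma_r-A)]=\E[\chi_{trq}(Y)],\qquad q\in[Q-1],
\]
where the equality is Lemma~\ref{Lem:chi}, and $\F_{tr}(Q)=1$. The distribution effect $\F_{tr}-\F_{tr'}$ is thus a difference of two observable means. With $\F^{\leftarrow}_{tr}(\tau):=\min\{q:\F_{tr}(q)\geq\tau\}$, the quantile effect $\F_{tr}^{\leftarrow}(\tau)-\F_{tr'}^{\leftarrow}(\tau)$ is point identified for every $\tau\in(0,1)$. This is an ordered counterpart of the results on average marginal effects in \citet{ac} and \citet{dano}.
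\end{example}

\begin{example}[Effects of covariates]
A counterfactual covariate value usually produces a new cut-off, so $W(\kappa)>0$. The loss can nevertheless be very small, because $d=(Q-1)\big(1+(T-1)Q\big)$ in the regular first-order model. With five categories and $T=3$, one has $d=44$. If every cut-off lies within four logit units of $\kappa$, then $W(\kappa)\leq(\tanh1)^{44}<10^{-5}$. This concerns identification only, and says nothing about how precisely $\F(\kappa)$ can be estimated.
\end{example}

\noindent Bounding average effects by uniform approximation is an idea used by \citet{ddl} in the static binary logit model. The proof of Theorem~\ref{Thm:Width} uses the classical Chebyshev--Markov rational functions (see \citealp{achieser}), which Theorem~\ref{Thm:Count} makes applicable.

\section{Conclusion}\label{Sect:Concl}

This paper determines all fixed-effect-free moment conditions in dynamic ordered logit models. Their number is $Q^T-1-d$, where $d$ counts each cut-off as many times as a single outcome path can touch it. In the regular first-order model, this proves the conjecture of \citet{hmw} and shows that their moment functions are a basis. Outside that case, it describes exactly which ties create additional conditions.

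The same characterisation delivers the information bound, the sharp restrictions of the model, and the identifying content of the data for counterfactual DFs. It does not by itself show that the moment equations have a unique solution in $\theta$ under arbitrary covariate designs. That is a separate question, and it is not addressed here.

\newpage
\appendix
\renewcommand{\thesection}{S.\arabic{section}}
\setcounter{equation}{0}
\renewcommand{\theequation}{S.\arabic{equation}}

\begin{center}
\Large{\bf Supplementary Material}
\end{center}

\section{Proofs}

\subsection{A building block on rational functions}

Functions of $a$ are written as functions of $u:=e^a$, so that $\Lambda(\kappa-a)=e^\kappa/(u+e^\kappa)$. For a finitely supported $\nu:\R\to\{0,1,2,\ldots\}$, put
\[
|\nu|:=\sum_\kappa\nu(\kappa),\qquad D_\nu(u):=\prod_\kappa(u+e^\kappa)^{\nu(\kappa)},\qquad \Rat(\nu):=\big\{P/D_\nu:P\in\R[u],\ \deg P\leq|\nu|\big\}.
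\]
Thus $\Rat(\nu)$ consists of the real rational functions that are finite at infinity, have a pole of order at most $\nu(\kappa)$ at each $-e^\kappa$, and have no other poles. Its dimension is $|\nu|+1$. By partial fractions, it has the basis
\begin{equation}\label{eqn:pf}
\{1\}\cup\big\{\big(e^\kappa/(u+e^\kappa)\big)^j:\kappa\in\R,\ 1\leq j\leq\nu(\kappa)\big\}.
\end{equation}
Let
\[
\Rat^\circ(\nu):=\{g\in\Rat(\nu):g(0)=g(\infty)=0\}.
\]
If $|\nu|\geq1$, this space has the basis $u^j/D_\nu(u)$, $1\leq j\leq|\nu|-1$, and hence dimension $|\nu|-1$. Write $\vee$ and $\wedge$ for the pointwise maximum and minimum. Let $\delta_\kappa$ be the indicator of $\{\kappa\}$, with $\delta_{\pm\infty}:=0$.

\begin{lemma}\label{Lem:Glue}
If $\nu\wedge\nu'$ is not identically zero, then $\Rat^\circ(\nu)+\Rat^\circ(\nu')=\Rat^\circ(\nu\vee\nu')$.
\end{lemma}

\noindent\textbf{Proof:} The description by pole orders shows that the sum is contained in $\Rat^\circ(\nu\vee\nu')$, and that $\Rat^\circ(\nu)\cap\Rat^\circ(\nu')=\Rat^\circ(\nu\wedge\nu')$. Since $|\nu\wedge\nu'|\geq1$, the sum has dimension
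\[
(|\nu|-1)+(|\nu'|-1)-(|\nu\wedge\nu'|-1)=|\nu\vee\nu'|-1 .
\]
This is the dimension of $\Rat^\circ(\nu\vee\nu')$. \qed

\subsection{Proof of Theorem \ref{Thm:Count}}

For a history $h$ of length $t-1\in\{0,\ldots,T\}$, let $\V_h$ be the space of functions $a\mapsto\E_a[f(Y)\mid Y^{t-1}=h]$. Let $n_h(\kappa)$ be the largest number of dates in $\{t,\ldots,T\}$ at which a path extending $h$ touches $\kappa$. It is shown by backward induction that
\begin{equation}\label{eqn:induct}
\V_h=\Rat(n_h)\qquad\text{for every }h .
\end{equation}
If $h$ has length $T$, then $n_h=0$ and both sides consist of the constants.

Let $h$ have length $t-1<T$, and assume \eqref{eqn:induct} for its extensions $hq$, $q\in[Q]$. Abbreviate $\kappa_q:=\kappa_t(q,h)$ and $c_q:=e^{\kappa_q}$. The probabilities of the categories at date $t$ are
\begin{equation}\label{eqn:cells}
P_1=\frac{c_1}{u+c_1},\qquad P_q=\frac{(c_q-c_{q-1})\,u}{(u+c_{q-1})(u+c_q)}\quad(1<q<Q),\qquad P_Q=\frac{u}{u+c_{Q-1}} .
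\end{equation}
Put $\nu_q:=n_{hq}+\delta_{\kappa_{q-1}}+\delta_{\kappa_q}$. Condition on $Y_t$, and note that $f$ can be chosen freely on each event $\{Y^t=hq\}$. This gives
\begin{equation}\label{eqn:recursion}
\V_h=\sum_{q=1}^QP_q\,\Rat(n_{hq}),\qquad n_h=\nu_1\vee\cdots\vee\nu_Q .
\end{equation}

First, identify the summands. Since $c_q\neq c_{q-1}$, comparing numerators over the denominator $D_{\nu_q}$ yields
\begin{align*}
P_1\,\Rat(n_{h1})&=\{g\in\Rat(\nu_1):g(\infty)=0\},\\
P_q\,\Rat(n_{hq})&=\Rat^\circ(\nu_q)\qquad(1<q<Q),\\
P_Q\,\Rat(n_{hQ})&=\{g\in\Rat(\nu_Q):g(0)=0\}.
\end{align*}
In all cases,
\begin{equation}\label{eqn:sandwich}
\Rat^\circ(\nu_q)\subseteq P_q\,\Rat(n_{hq})\subseteq\Rat(\nu_q).
\end{equation}
The second inclusion and \eqref{eqn:recursion} give $\V_h\subseteq\Rat(n_h)$.

Second, join the summands in their natural order. Put $\bar\nu_k:=\nu_1\vee\cdots\vee\nu_k$. For $k\in[Q-1]$, both $\bar\nu_k$ and $\nu_{k+1}$ are positive at $\kappa_k$, the cut-off shared by categories $k$ and $k+1$. Lemma~\ref{Lem:Glue} therefore gives $\Rat^\circ(\bar\nu_k)+\Rat^\circ(\nu_{k+1})=\Rat^\circ(\bar\nu_{k+1})$. By \eqref{eqn:sandwich} and induction on $k$,
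\begin{equation}\label{eqn:partial}
\Rat^\circ(\bar\nu_k)\subseteq\sum_{q=1}^kP_q\,\Rat(n_{hq}),\qquad k\in[Q].
\end{equation}
Taking $k=Q$ shows that $\Rat^\circ(n_h)\subseteq\V_h$.

Third, restore the values at the endpoints. The space $\V_h$ contains $P_1$ and $P_Q$, whose values at $u=0$ and $u=\infty$ are $(1,0)$ and $(0,1)$, respectively. For any $g\in\Rat(n_h)$,
\[
g-g(0)P_1-g(\infty)P_Q\in\Rat^\circ(n_h)\subseteq\V_h ,
\]
so $g\in\V_h$. This proves \eqref{eqn:induct}.

For the empty history, \eqref{eqn:induct} reads $\V=\Rat(n)$. The theorem follows from \eqref{eqn:pf} and \eqref{eqn:rank}. Substituting $u=\xi/(1-\xi)$ and multiplying numerator and denominator by $(1-\xi)^d$ gives \eqref{eqn:poly}. \qed

\subsection{Proof of Corollary \ref{Cor:HMW}}

Fix $\kappa$, and let $\I_\kappa$ be the set of triples in $\I$ with cut-off $\kappa$. The claim is that $n(\kappa)$ is the largest size of a conflict-free subset of $\I_\kappa$.

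If a path $y$ touches $\kappa$ at date $t$, there is exactly one $(t,y_{t-1},q)\in\I_\kappa$ with $y_t\in\{q,q+1\}$. The triples obtained from one path have distinct dates. If two of them are $(t,r,q)$ and $(t+1,r',q')$, then $r'=y_t\in\{q,q+1\}$. They are therefore conflict-free.

Conversely, take a conflict-free subset of $\I_\kappa$. It has at most one triple at each date. For $t\in[T]$, set $y_t:=r'$ if the subset contains a triple $(t+1,r',q')$. Failing that, set $y_t:=q$ if it contains a triple $(t,r,q)$, and set $y_t:=1$ otherwise. Every triple $(t,r,q)$ of the subset then satisfies $y_{t-1}=r$ and $y_t\in\{q,q+1\}$, so $y$ touches $\kappa$ at date $t$. This proves the claim.

Summing over $\kappa$ gives $d=|\I|-\ell_0$. Since
\[
1+|\I|=Q+(T-1)Q(Q-1)=(T-1)Q^2-(T-2)Q,
\]
the result follows from Theorem~\ref{Thm:Count}. \qed

\subsection{Proof of Lemma \ref{Lem:chi}}

Given $Y^{s-2}$, the numbers $b_-$ and $b_+$ are constants. The events $\{Y_{s-1}<r\}$ and $\{Y_{s-1}=r\}$ have conditional probabilities
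\[
\frac{b_-}{u+b_-}\qquad\text{and}\qquad\frac{u\,(1-b_-/b_+)}{(u+b_-)(1+u/b_+)},
\]
and these formulas also hold for $r=1$ and $r=Q$. Given in addition that $Y_{s-1}=r$, the last factor of \eqref{eqn:chi} has mean
\[
\frac{c}{u+c}+\frac{c}{b_+}\cdot\frac{u}{u+c}=\frac{c\,(1+u/b_+)}{u+c}.
\]
Hence
\[
\E_a[\chi_{srq}(Y)\mid Y^{s-2}]=\frac{b_-}{u+b_-}+\frac{u\,(c-b_-)}{(u+b_-)(u+c)}=\frac{c}{u+c},
\]
which equals $\Lambda(\kappa_{srq}-a)$. \qed

\subsection{Proof of Theorem \ref{Thm:Basis}}

Write $\iota=(s,r,q)$ and $F_\iota(a):=\Lambda(\kappa_\iota-a)$.

\paragraph{Validity:} Since $t\leq s-2$, Lemma~\ref{Lem:chi} gives, for $j\in[Q]$,
\begin{equation}\label{eqn:cond}
\E_a\big[m^{thk}_\iota(Y)\mid Y^t=hj\big]=e^{\kappa_\iota-\kappa_t(k,h)}\,\ind{j\leq k}(1-F_\iota)-\ind{j>k}F_\iota .
\end{equation}
Put $b:=e^{\kappa_t(k,h)}$ and $c:=e^{\kappa_\iota}$. Averaging \eqref{eqn:cond} over $Y_t$ gives
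\[
\frac cb\cdot\frac{b}{u+b}\cdot\frac{u}{u+c}-\frac{u}{u+b}\cdot\frac{c}{u+c}=0 .
\]
Thus $\E_a[m^{thk}_\iota(Y)\mid Y^{t-1}]=0$, and $m^{thk}_\iota\in\M$.

\paragraph{Linear independence:} Suppose a non-trivial linear combination of the functions \eqref{eqn:m} vanishes identically. Let $t$ be the earliest value of the date index $t$ that carries a non-zero coefficient. Let $h\in[Q]^{t-1}$ be a history that carries one at that date, and denote the coefficients at $(t,h)$ by $w_{k\iota}$.

Take the expectation of the combination given $Y^t=hj$. Terms with a later date contribute zero by the validity step. Terms with date $t$ and another history vanish on this event. Hence the right-hand sides of \eqref{eqn:cond}, weighted by $w_{k\iota}$, sum to zero for every $j$ and $a$.

Fix $k\in[Q-1]$, and subtract the identity for $j=k+1$ from that for $j=k$. All terms with a threshold other than $k$ cancel, which leaves
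\[
\sum_\iota w_{k\iota}\Big[e^{\kappa_\iota-\kappa_t(k,h)}+\big(1-e^{\kappa_\iota-\kappa_t(k,h)}\big)F_\iota(a)\Big]=0\qquad\text{for all }a .
\]
By regularity, the numbers $\kappa_\iota$ are distinct, so the constant function and the $F_\iota$ are linearly independent. Regularity also gives $\kappa_\iota\neq\kappa_t(k,h)$. Therefore every $w_{k\iota}$ is zero, a contradiction.

\paragraph{Counting:} For each $t\in[T-2]$, there are $Q^{t-1}$ histories, $T-1-t$ values of $s$, and $Q(Q-1)^2$ triples $(k,r,q)$. Moreover,
\[
\sum_{t=1}^{T-2}(T-1-t)Q^{t-1}=\sum_{i=1}^{T-2}\frac{Q^i-1}{Q-1}=\frac{Q^{T-1}-1-(T-1)(Q-1)}{(Q-1)^2}.
\]
The number of functions is thus $Q^T-Q-(T-1)Q(Q-1)$, which equals \eqref{eqn:conj}. By Corollary~\ref{Cor:HMW}, this is $\dim\M$. \qed

\subsection{Proof of Proposition \ref{Prop:General}}

Fix $h\in[Q]^{t-1}$ and $k\in[Q-1]$, and use the notation of the proof of Theorem~\ref{Thm:Count}. Put $\eta_k:=\bar\nu_k\wedge\nu_{k+1}$, so that $|\eta_k|\geq1$. Consider the basis
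\[
g_{ki}:=u^i/D_{\eta_k}(u),\qquad 1\leq i\leq|\eta_k|-1,
\]
of $\Rat^\circ(\eta_k)=\Rat^\circ(\bar\nu_k)\cap\Rat^\circ(\nu_{k+1})$. By \eqref{eqn:partial} and \eqref{eqn:sandwich}, there are functions $f^-_{hki}$ and $f^+_{hki}$ with the stated supports whose means given $Y^{t-1}=h$ both equal $g_{ki}$. Their difference has mean zero given $Y^{t-1}$, and so belongs to $\M$.

To prove independence, take a vanishing non-trivial combination of these differences. Choose a shortest history $h$ with a non-zero coefficient, and then the largest $k$ for which some coefficient $w_{hki}$ is non-zero. Take the expectation given that $Y^{t-1}=h$ and $Y_t=k+1$, and multiply by $P_{k+1}$. Longer histories contribute zero in conditional mean. Other histories of the same length, and smaller thresholds at $h$, contribute zero because of their supports. What remains is $-\sum_iw_{hki}\,g_{ki}=0$, a contradiction.

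Finally, $|\eta_k|=|\bar\nu_k|+|\nu_{k+1}|-|\bar\nu_{k+1}|$ and $\sum_q|\nu_q|=\sum_q|n_{hq}|+2(Q-1)$. The number of functions attached to $h$ is therefore
\[
\sum_{k=1}^{Q-1}(|\eta_k|-1)=\sum_{q=1}^Q|n_{hq}|+Q-1-|n_h|=\sum_{q=1}^Q\dim\V_{hq}-\dim\V_h .
\]
The sum over all histories of length less than $T$ telescopes to $Q^T-\dim\V=\ell$. \qed

\subsection{Proof of Theorem \ref{Thm:Info}}

First, the score is well defined and square integrable. By \eqref{eqn:cells}, $\log p(y\mid a)$ is a sum of terms that do not involve $\theta$ and of terms
\[
\kappa_{tr1},\qquad \kappa_{trq}+\log\big(1-e^{\lambda_{q-1}-\lambda_q}\big),\qquad -\log\big(u+e^{\kappa_{trq}}\big).
\]
Near $\theta_0$, their gradients are bounded by a constant times $1+\|x\|$, uniformly in $a$. One may therefore differentiate under the integral over $a$, and $S$ satisfies a bound of the same form. Also, $\E[S\mid Z]=0$.

Second, identify the orthogonal complement of $\mathcal T$. A mean-zero, square-integrable $f(Y,Z)$ is orthogonal to $\mathcal T$ if and only if $\E[f\,b(A,Z)]=0$ for all bounded mean-zero $b$. This is equivalent to $\E[f\mid A,Z]=0$ almost surely. In that case, for almost every $z$, the continuous function $a\mapsto\E_a[f(Y,z)]$ vanishes on the support of $A$ given $Z=z$. By Assumption~\ref{ass:sampling} and Corollary~\ref{Cor:HMW}, this support has at least $d+1$ points. By \eqref{eqn:poly}, a non-zero element of $\V$ has at most $d$ zeros. Hence $f(\cdot,z)\in\M$. The converse is immediate. By Theorem~\ref{Thm:Basis}, the complement thus consists of the square-integrable functions $w(Z)'m(Y,Z,\theta_0)$.

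Third, compute the projection. Every path has positive probability given $Z$, and the components of $m$ are linearly independent, so $\Omega(Z)$ is positive definite. The projection of $S$ on the complement of $\mathcal T$ is the conditional projection $\E[Sm'\mid Z]\,\Omega(Z)^{-1}m$. It is square integrable because its conditional second moment is at most that of $S$. The identity $\E_\theta[m(Y,Z,\theta)\mid Z]=0$ holds for all $\theta$ near $\theta_0$, and differentiating it gives $\E[mS'\mid Z]=-G(Z)$. The efficient score is therefore $-G(Z)'\Omega(Z)^{-1}m$, and its variance is the stated matrix. \qed

\subsection{Proof of Corollary \ref{Cor:Sharp}}

The proof uses the truncated Hausdorff moment theorem \citep[Chapter~IV]{ks}: there is a finite non-negative measure $\sigma$ on $[0,1]$ with $\int\xi^j\,\sigma(d\xi)=\mu_j$ for $0\leq j\leq d$ if and only if condition (b) holds. Identify $[-\infty,\infty]$ with $[0,1]$ through $\xi=\Lambda(a)$.

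If $\rho=\int p(\cdot\mid a)\,\pi(da)$, then (a) holds by the definition of $\M$ and continuity. Condition (b) holds with $d\sigma:=d\pi/\Delta$.

Conversely, assume (a) and (b), take $\sigma$ as above, and put $d\pi:=\Delta\,d\sigma$. For any $f:[Q]^T\to\R$, \eqref{eqn:poly} gives $\E_a[f(Y)]=\sum_{j=0}^db_j\xi^j/\Delta(\xi)$ for some numbers $b_j$. Then $f-\sum_jb_jf_j\in\M$, so (a) implies
\[
\sum_yf(y)\rho(y)=\sum_{j=0}^db_j\mu_j=\int\E_a[f(Y)]\,\pi(da).
\]
Taking $f=1$ shows that $\pi$ is a probability measure. Taking $f$ to be the indicator of a path gives the required representation. \qed

\subsection{Proof of Theorem \ref{Thm:Width}}

Two distributions of $A$ generate the same distribution of $Y$ if and only if they give the same integral to every element of $\V$. If $n(\kappa)\geq1$, then $\Lambda(\kappa-\cdot)\in\V$ by Theorem~\ref{Thm:Count}, and both sides of the formula are zero. Assume from now on that $n(\kappa)=0$. Put $\nu:=n+\delta_\kappa$, and let $w>0$ be the product in the statement.

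\paragraph{An extremal function:} Define
\[
\varphi(a):=2\sum_{\kappa'}\nu(\kappa')\arctan\big(e^{(a-\kappa')/2}\big),\qquad C(a):=\cos\varphi(a).
\]
The function $\varphi$ is continuous and increases strictly from $0$ to $(d+1)\pi$. Put $v:=e^{a/2}$ and $N(v):=\prod_{\kappa'}(e^{\kappa'/2}+\mathrm iv)^{\nu(\kappa')}$. Then $N(v)N(-v)=D_\nu(u)$ and $e^{\mathrm i\varphi}=N(v)/N(-v)$, so
\[
C=\frac{N(v)^2+N(-v)^2}{2D_\nu(u)} .
\]
The numerator is a real, even polynomial in $v$ of degree at most $2(d+1)$. It is thus a polynomial in $u=v^2$ of degree at most $d+1$, and $C\in\Rat(\nu)$. By \eqref{eqn:pf} and Theorem~\ref{Thm:Count},
\begin{equation}\label{eqn:cheb}
C(a)=b\,\Lambda(\kappa-a)+g(a)\qquad\text{for some }b\in\R\text{ and }g\in\V .
\end{equation}
To find $b$, multiply this identity of rational functions by $(u+e^\kappa)/e^\kappa$ and set $\mathrm iv=e^{\kappa/2}$. Then $u=-e^\kappa$ and $N(-v)=0$, which gives
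\[
b=\frac{4e^\kappa\prod_{\kappa'\neq\kappa}(e^{\kappa'/2}+e^{\kappa/2})^{2n(\kappa')}}{2e^\kappa\prod_{\kappa'\neq\kappa}(e^{\kappa'}-e^\kappa)^{n(\kappa')}}=2\prod_{\kappa'\neq\kappa}\Big[\tanh\Big(\frac{\kappa'-\kappa}4\Big)\Big]^{-n(\kappa')}.
\]
Thus $|b|=2/w$.

\paragraph{Upper bound:} Let $H$ and $H'$ be distributions of $A$ that agree on $\V$. By \eqref{eqn:cheb} and $|C|\leq1$,
\begin{equation}\label{eqn:gap}
\Big|\int\Lambda(\kappa-a)\,(H-H')(da)\Big|=\frac w2\,\Big|\int C\,d(H-H')\Big|\leq w .
\end{equation}

\paragraph{Lower bound:} Fix $\varepsilon\in(0,1)$. Choose $a_1<\cdots<a_d$ with $\varphi(a_j)=j\pi$. Choose finite $a_0<a_1$ and $a_{d+1}>a_d$ far enough out that
\[
(-1)^jC(a_j)\geq1-\varepsilon,\qquad j=0,\ldots,d+1 .
\]
Put $\xi_j:=\Lambda(a_j)$ and $\omega_j:=\Delta(\xi_j)\big/\prod_{i\neq j}(\xi_j-\xi_i)$. The $\omega_j$ alternate in sign. If $\deg P\leq d$, then $\sum_j\omega_jP(\xi_j)/\Delta(\xi_j)$ is the divided difference of $P$ of order $d+1$, which is zero. By \eqref{eqn:poly}, $\sum_j\omega_j\,\tilde g(a_j)=0$ for every $\tilde g\in\V$.

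Since $1\in\V$, the weights $|\omega_j|$ have the same total over even and over odd $j$. Dividing by that total gives a distribution $H$ on the points $a_j$ with $j$ even and a distribution $H'$ on those with $j$ odd. They agree on $\V$, and $\int C\,d(H-H')\geq2(1-\varepsilon)$. The equality in \eqref{eqn:gap} then gives $W(\kappa)\geq(1-\varepsilon)w$. Letting $\varepsilon\downarrow0$ completes the proof. \qed

\end{document}
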